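\documentclass[letterpaper, 11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ind}{\mathbf{1}}

\title{Near-Linear Deterministic Time-Optimal $k$-Server\\ and the Limitation of the Work Function Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}
\thispagestyle{empty}
\maketitle
\begin{abstract}
In the time-optimal $k$-server problem the servers move in parallel, and a step costs the longest distance traveled by any one of them. Its deterministic competitive ratio is known to lie between $2k-1$ and $k^2$. We give a deterministic algorithm with ratio $O(k\log^5(k\Delta))$ on every metric space of aspect ratio $\Delta$. This is optimal up to the polylogarithmic factor, although we do not remove the dependence on $\Delta$. The analysis uses an extremal potential and an exchange argument, as Huang and Zhang (2022) did for three servers on a circle. We also show that the work function algorithm, which gave the previous bound, has ratio $\Omega(k^2)$ even if all distances are $1$ or $2$.
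\end{abstract}
\end{titlepage}

\section{Introduction}

We consider the time-optimal $k$-server problem of Koutsoupias and Taylor~\cite{KT}. As in the classical problem of Manasse, McGeoch, and Sleator~\cite{MMS}, requests appear one by one in a metric space, and each must be covered by one of $k$ servers before the next is revealed. The servers have unit speed and may travel simultaneously. The objective is the total time that the requests wait. Thus a step costs the maximum of the servers' distances, rather than their sum.

Parallel motion changes the problem substantially, because the offline solution can reposition all of its servers for the price of one. An algorithm that is $c$-competitive for distance is $ck$-competitive for time. Coester, Koutsoupias, and Zbysi\'nski~\cite{CKZ} recently proved that the \emph{work function algorithm} (WFA) is $k$-competitive for distance, which gives the upper bound $k^2$. The best lower bound is $2k-1$, due to Frei, Komm, Stocker, and Whittington~\cite{FKSW}. So even with the $k$-server conjecture resolved, the following remains open.

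\begin{quote}
\textbf{Time-optimal $k$-server question:}\\
\emph{Is the deterministic competitive ratio close to linear in $k$, or is it quadratic?}
\end{quote}

The ratio is exactly $k$ on uniform metrics~\cite{FKSW}. Ignoring the geometry therefore gives $O(k\Delta)$, where the \emph{aspect ratio} $\Delta$ is the diameter divided by the smallest nonzero distance. To our knowledge, nothing better than $O(\min\{k^2,k\Delta\})$ was known for deterministic algorithms on general metrics.

\subsection{Our Contributions}

We give a deterministic $O(k\log^5(k\Delta))$-competitive algorithm for every metric space of aspect ratio $\Delta$. The ratio is $k^{1+o(1)}$ whenever $\log\Delta=k^{o(1)}$. For example, it is $O(k\log^5 n)$ on every unweighted graph with $n>k$ vertices. This answers the question, up to polylogarithmic factors, for all metrics of quasi-polynomial aspect ratio, and it shows that a quadratic lower bound would need $\Delta=2^{\Omega(k^{1/5})}$. For unrestricted $\Delta$ we do not improve on $k^2$. See Section~\ref{sec:main}.

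Our analysis resembles that of Huang and Zhang~\cite{HZ}, who built on Coester and Koutsoupias~\cite{CK}. Their potential is an extremum, over auxiliary points, of work function values corrected by distance terms. The crux is an exchange argument that locates the extremizer relative to the last request. Our potential is also an extremum, with different ingredients. A sum of distances can change by $k$ in one unit of parallel motion, so our correction terms are logarithms of server counts, one for each distance scale. Work function values are replaced by quantities that the algorithm raises. The exchange argument then shows that the extremizer can be chosen outside the part raised by the last request.

We complement this by showing that a different algorithm was necessary. The WFA has ratio $\Omega(k^2)$ for time, already when $\Delta=2$. See Section~\ref{sec:wfa}.

\subsection{Further Related Works}

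Frei et al.~\cite{FKSW} also proved a lower bound of $k+1$ in Euclidean spaces, and a lower bound above $k$ for randomized algorithms. A recent preprint~\cite{OAI} gives an $O(\log^2k)$-competitive randomized algorithm for distance, and hence an $O(k\log^2k)$-competitive randomized algorithm for time against oblivious adversaries. Schwede~\cite{Sch} studied a variant with cumulative requests on the line.

Our algorithm borrows several known ideas. Its phases come from marking algorithms for paging~\cite{KMRS}. Its raising process is a primal-dual search in the style of the Hungarian method~\cite{Kuhn} and GreedyDual~\cite{Young}. Allocating servers down a hierarchy of clusters goes back to Cot\'e, Meyerson, and Poplawski~\cite{CMP} and Bansal, Buchbinder, M\k{a}dry, and Naor~\cite{BBMN}. Logarithmic weights at every scale, and hierarchies that adapt to the requests, appear in the work of Bubeck, Cohen, Lee, Lee, and M\k{a}dry~\cite{BCLLM}. Lee~\cite{Lee} proposed fusing clusters online. The proofs in Section~\ref{sec:main} use no result from these papers.

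\section{Preliminaries}

Let $(\Omega,d)$ be a metric space of aspect ratio $\Delta$. We scale it so that distinct points are at distance at least $2$ and the diameter is at most $2\Delta$. A \emph{configuration} is a multiset of $k$ points. For configurations $X$ and $Y$, let $d_\infty(X,Y)$ be the minimum, over all bijections between them, of the largest distance between matched points. Let $d_1(X,Y)$ be the minimum of the sum of these distances.

Starting from a given $X_0$, an algorithm answers each request $r_t$ with a configuration $X_t\ni r_t$. Its cost is
\[
 \ALG=\sum_t d_\infty(X_{t-1},X_t).
\]
Let $\OPT$ be the least cost in hindsight. The algorithm is $\Gamma$-competitive if $\ALG\le\Gamma\cdot\OPT+O(1)$, where the additive term may depend on $k$ and the metric but not on the requests. We identify a request with its location when measuring distances, but treat two requests at the same point as different objects.

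\subsection{The Work Function Algorithm}

The work function $w_t(X)$ is the least total $d_1$-cost of serving $r_1,\dots,r_t$ and ending in $X$. It is nondecreasing in $t$, and $w_t(X)=w_{t-1}(X)$ if $r_t\in X$. We consider the standard lazy WFA. It does nothing if $r_t\in X_{t-1}$. Otherwise it moves to $r_t$ a server $x\in X_{t-1}$ that minimizes $w_t(X_{t-1}-x+r_t)+d(x,r_t)$. Its $d_1$-cost is at most $2k-1$ times the optimal $d_1$-cost, plus a constant~\cite{KP}. These facts are needed only in Section~\ref{sec:wfa}.

\subsection{Potential-based Approach}

Our algorithm maintains a nondecreasing quantity $H$. We will define a potential $\Phi\ge H$ and prove
\[
 \ALG\le k\cdot\mathrm{polylog}(k\Delta)\cdot H+O(1),
 \qquad
 \Phi\le O(\log(k\Delta))\cdot\OPT .
\]
The first inequality concerns the algorithm alone. The second is where the exchange argument enters. Throughout we use the parameters
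\[
 \Lambda=\lceil\log_2(2k\Delta)\rceil,\qquad M=16\Lambda,\qquad
 \delta=\frac1{160\Lambda^2},\qquad P=\frac{5M}{\delta}=12800\Lambda^3,
\]
and the scales $a_i=P^i$ and $\theta_i=Ma_{i-1}$. Let $L$ be the least positive integer with $a_L\ge2\Delta$. Then $L\le\Lambda$.

\section{A Near-Linear Deterministic Algorithm}
\label{sec:main}

The algorithm groups recent requests into nested clusters. Each cluster has a weight that represents the number of servers it claims. When a request finds no server to spare, the weights around it grow and competing weights decay, until some server is released.

\subparagraph*{Clusters.}
The clusters form a rooted tree. The root has level $L$, and the children of a cluster of level $i$ have level $i-1$. Clusters of level $0$ are called \emph{leaves}. We write $p(v)$ for the parent of $v$.

A cluster $v$ of level $i\ge1$ runs in \emph{phases}. It has a timer $T_v\in[0,\theta_i]$ and a set $R_v$ of the requests received in its current phase. Join two requests of $R_v$ if their distance is at most $a_{i-1}$. Then $v$ has one child $u$ for each connected component, and we denote this component by $Q_u$. For a leaf $v$ we put $R_v=\emptyset$. All requests in $Q_v$ for a leaf $v$ are at the same point.

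A non-root cluster $v$ of level $i$ also has a \emph{weight} $z_v>0$ and a \emph{net} $N_v\subseteq Q_v$. The net points are more than $a_i$ apart, and every request of $Q_v$ is within $a_i$ of one of them. A net point is \emph{exposed} if no request of $R_v$ is within $a_i/4$ of it. The root has no net points.

\subparagraph*{Servers.}
Each server is \emph{held} by one cluster. The \emph{servers of} $v$ are those held by $v$ or its descendants, and $x_v$ is their number. Between requests, every non-root cluster $v$ of level $i$ satisfies the following.
\begin{enumerate}
\item[(a)] Each exposed net point has its own \emph{guard}, a server held by $v$ within distance $a_i/3$ of it.
\item[(b)] $x_v-1\le z_v\le x_v+1$.
\item[(c)] Every server of $v$ is located at a request of $Q_v$.
\end{enumerate}
A server that is not a guard is \emph{free}. Initially the root is the only cluster, and it holds $k$ free servers.

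\subparagraph*{Raising.}
Call a non-root cluster $v$ \emph{hungry} if $z_v=x_v+1$, and \emph{sated} if $z_v\le x_v-1$. Given a \emph{source} cluster, the \emph{active set} $S$ is the smallest set that contains the source, the parent of every hungry member, and every sated child of a member. To \emph{raise} from the source, let an auxiliary continuous time $s$ run. The timers of the members of $S$ advance at unit rate, and the weight of each non-root cluster $v$ of level $i$ follows
\begin{equation}\label{eq:raise}
 \frac{\mathrm d}{\mathrm ds}\ln z_v=\frac{\ind[v\in S]-\ind[p(v)\in S]}{a_i}.
\end{equation}
The set $S$ is kept up to date during this process. Let $H$ be the total auxiliary time so far during which the root was active.

When the timer of a cluster $v$ of level $i$ reaches $\theta_i$, we \emph{restart} $v$, taking the highest such cluster first. We delete its descendants, let $v$ hold all its servers, and begin a new phase with $T_v=0$ and $R_v=\emptyset$. If the current request was in the old $R_v$, we insert it into $v$ again by the procedure below. We then appoint guards for the exposed net points of $v$. Its other servers are free.

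\subparagraph*{Inserting the request $r$ into a cluster $p$ of level $i\ge1$.}
\begin{enumerate}
\item Add $r$ to $R_p$. Guards of net points that are no longer exposed become free.
\item Let $u_1,\dots,u_m$ be the children of $p$ that have a request within $a_{i-1}$ of $r$, where $u_1$ has the most servers. If $m=0$, create a child $v$ with $Q_v=N_v=\{r\}$, weight $1$, no servers, and (unless it is a leaf) a new phase. Otherwise let $v=u_1$.
\item (\emph{Merge.}) If $m\ge2$, delete the descendants of $u_2,\dots,u_m$, and let $v$ absorb the requests, net points, and servers of these clusters. The cluster $v$ keeps its own phase and descendants. Appoint guards for the absorbed net points from among the absorbed servers, and make the other absorbed servers free. With $x_v$ denoting the new count, set
\[
 z_v\leftarrow\min\Big\{z_{u_1}+(1-\delta)\sum_{j\ge2}z_{u_j},\ x_v+1\Big\}.
\]
\item (\emph{Repair.}) While $z_v<x_v-1$, raise from $v$ until $z_v=x_v-1$ or an active cluster holds a free server. In the latter case, hand that server to $p$ as a free server, without moving it.
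\item Add $r$ to $Q_v$, and also to $N_v$ if no net point is within $a_{i-1}$ of it. If $v$ is not a leaf, insert $r$ into $v$.
\end{enumerate}

\subparagraph*{Serving the request $r$.}
Insert $r$ into the root. If the leaf containing $r$ has a server, the request is covered. Otherwise \emph{fetch} one: raise from this leaf until an active cluster holds a free server, and relocate that server to $r$ as the guard of the leaf. If a restart replaces the leaf during the fetch, the new leaf becomes the source.

The relocation is the only physical change. It is carried out by the cheapest parallel move that produces the new configuration. Appendix~\ref{app:defined} verifies that the required guards exist and that all these steps terminate.

\begin{theorem}\label{thm:main}
The algorithm is $O(k\log^5(k\Delta))$-competitive for the time-optimal $k$-server problem on every metric space of aspect ratio $\Delta$.
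\end{theorem}

\begin{proof}
Fix an optimal offline solution with labeled servers. For each request, designate one offline server that covers it, and say that this server \emph{serves} it. Let $\tau$ be the offline cost up to and including the current request. For a non-root cluster $v$, let $y_v\ge1$ be the number of offline servers that served a request of $Q_v$. For the root let $y_v=k$. Define
\begin{equation}\label{eq:potential}
 \Phi(\mathrm{root})=H,\qquad
 \Phi(v)=\Phi(p(v))+a_i\ln\frac{z_v}{y_v}\quad\text{for non-root $v$ of level $i$},
\end{equation}
and let the potential be $\Phi=\max_v\Phi(v)$. We use two lemmas. The first is proved below, and the second in Appendix~\ref{app:cost}.

\begin{lemma}\label{lem:potential}
At all times, $\Phi\le16M\tau$.
\end{lemma}

\begin{lemma}\label{lem:cost}
With $H$ denoting its final value, $\ALG\le20P\Lambda k\,(H+a_L)$.
\end{lemma}

Since $H\le\Phi$, they give
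\[
 \ALG\le320MP\Lambda k\cdot\OPT+20P\Lambda k\,a_L .
\]
The coefficient of $\OPT$ is $O(k\Lambda^5)$, and the last term does not depend on the requests.
\end{proof}

To prove Lemma~\ref{lem:potential}, we separate the phases in which the offline solution moves a lot from the others. A phase begins during the processing of some request, or at time zero. Call the current phase of a cluster of level $i$ \emph{bad} if $\tau$ has grown by more than $a_{i-1}/4$ since then, and \emph{good} otherwise. In a good phase, any two requests served by the same offline server are within $a_{i-1}/4$ of each other. This holds for all offline servers at once. A cluster is \emph{tainted} if it or one of its ancestors is in a bad phase.

\begin{lemma}\label{lem:count}
During raising, let $v$ be an active untainted cluster of level $i\ge1$ that holds $g_v$ guards. Then
\[
 y_v\ge g_v+\sum_{u:\,p(u)=v}y_u .
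\]
\end{lemma}

\begin{proof}
Different children of $v$ are more than $a_{i-1}$ apart, and the phase of $v$ is good. Hence the offline servers counted by different children are distinct. They all served requests of $R_v$, so they are counted by $y_v$. This proves the claim for the root, which has no guards.

If $v$ is not the root, then $R_v\subseteq Q_v\subseteq R_{p(v)}$ and the phase of $p(v)$ is good. So the offline server that served a net point of $v$ served only requests of $Q_v$ within $a_i/4$ of that point. Different net points thus have different servers. The server of an exposed net point served no request of $R_v$, so no child counts it. Each guard therefore accounts for one more server in $y_v$.
\end{proof}

The next lemma is the exchange argument. It says that the clusters being raised do not determine the potential, unless the offline solution has recently paid.

\begin{lemma}[Exchange]\label{lem:exchange}
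During raising, for every $v\in S$ there is a cluster $u$ with $\Phi(u)\ge\Phi(v)$ that is either tainted or outside $S$.
\end{lemma}

\begin{proof}
Raising takes place only while no member of $S$ holds a free server. During a fetch, call the source leaf and its ancestors the \emph{request path}. During a repair, let the request path be empty. Put $\hat x_v=x_v+1$ on the request path and $\hat x_v=x_v$ elsewhere. Call $v$ \emph{rich} if $\hat x_v>y_v$.

Starting at $v$, we walk in the tree without decreasing $\Phi(\cdot)$, and stop at the first cluster that is tainted or outside $S$. So suppose that the current cluster $v$ is active and untainted.

\subparagraph*{Case 1: $v$ is not rich.}
The root is active only during a fetch, when it has $\hat x_v=k+1$. So $v$ is not the root. If $v$ is on the request path, then $z_v\le x_v+1\le y_v$. Otherwise $v$ is a sated child or the source of a repair, and $z_v\le x_v-1<y_v$. In both cases $\Phi(p(v))\ge\Phi(v)$ by Eqn.~\eqref{eq:potential}, and we move to $p(v)$.

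\subparagraph*{Case 2: $v$ is rich.}
A leaf has $\hat x_v=1\le y_v$, so $v$ is not a leaf. As $v$ holds no free server,
\[
 \hat x_v=g_v+\sum_{u:\,p(u)=v}\hat x_u .
\]
By Lemma~\ref{lem:count}, some child $u$ is rich. If $u$ is on the request path, it is hungry because its parent is active, so $z_u=\hat x_u>y_u$. Otherwise $z_u\ge x_u-1\ge y_u$. In both cases $\Phi(u)\ge\Phi(v)$, and we move to $u$.

\medskip
Once the walk reaches a rich cluster, it only descends through rich clusters. Hence it stops.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
Let $U=16M\tau$, and let $U_v$ be the value of $U$ when the current phase of $v$ began. We maintain two invariants:
\begin{align}
 \Phi(v)&\le U &&\text{for every cluster $v$},\label{eq:I1}\\
 \Phi(v)-T_v&\le\max\{U_v,\ U-4\theta_i\} &&\text{for every cluster $v$ of level $i\ge1$}.\label{eq:I2}
\end{align}
Both hold initially. Weights are at most $k+1$ and every $y_u$ is at least $1$. So any descendant $u$ of a cluster $v$ of level $i$ satisfies
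\begin{equation}\label{eq:desc}
 \Phi(u)\le\Phi(v)+\ln(k+1)\sum_{j<i}a_j\le\Phi(v)+\theta_i .
\end{equation}
If the phase of $v$ is bad, then $U_v<U-4\theta_i$. In that case \eqref{eq:I2} for $v$, together with $T_v\le\theta_i$ and \eqref{eq:desc}, gives
\begin{equation}\label{eq:bad}
 \Phi(u)\le U-2\theta_i\qquad\text{for $u=v$ and for all descendants $u$ of $v$.}
\end{equation}
We now check each kind of change.

\subparagraph*{Routine changes.}
An offline move increases $U$. Adding a request to $Q_v$ can only increase $y_v$. Deleting clusters, handing over servers, and relocating servers do not affect the remaining values of $\Phi(\cdot)$. A new cluster has $z_v=1\le y_v$, so $\Phi(v)\le\Phi(p(v))\le U$. When a phase begins, \eqref{eq:I2} follows from \eqref{eq:I1}.

\subparagraph*{Raising.}
By Eqns.~\eqref{eq:raise} and \eqref{eq:potential}, $\Phi(v)$ grows at unit rate if $v\in S$ and is constant otherwise. The same is true of $T_v$. Hence \eqref{eq:I2}, and with it \eqref{eq:bad}, is preserved. In an interval during which $S$ is fixed, the clusters outside $S$ continue to satisfy \eqref{eq:I1}. Tainted clusters satisfy it by \eqref{eq:bad}. By Lemma~\ref{lem:exchange}, so do the members of $S$.

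\subparagraph*{Merging.}
Suppose that children $u_1,\dots,u_m$ of $p$, of level $i\ge1$, merge into $v$. Only the values in the subtree of $v$ change.

If the phase of $p$ is bad, then \eqref{eq:bad} for $p$ bounds the new values by $U-2\theta_{i+1}\le U-4\theta_i$. This implies both invariants.

If the phase of $p$ is good, then $y_v=\sum_jy_{u_j}$. Therefore
\[
 \frac{z_v}{y_v}\le\max\Big\{\frac{z_{u_1}}{y_{u_1}},\ (1-\delta)\max_{j\ge2}\frac{z_{u_j}}{y_{u_j}}\Big\}.
\]
If the first term attains the maximum, no value in the subtree of $v=u_1$ increases. Otherwise, for some $j\ge2$,
\[
 \Phi(v)\le\Phi(u_j)-\delta a_i\le U-5\theta_i .
\]
By \eqref{eq:desc}, every value in the subtree is then at most $U-4\theta_i$, which again implies both invariants.
\end{proof}

\section{Limitation of the Work Function Algorithm}
\label{sec:wfa}

The WFA demands separate evidence for each server that it brings into a region. An offline solution in the time model can bring them all at once. The following instance exploits this difference.

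\begin{theorem}\label{thm:wfa}
For every even $k$, there is a metric with distances $1$ and $2$ on which the competitive ratio of the lazy WFA for the time-optimal $k$-server problem is at least $k^2/16$.
\end{theorem}

\begin{proof}
Let $k=2m$. The metric has \emph{core} points $c_1,\dots,c_{2m}$ at mutual distance $1$, and \emph{outer} points $f_1,\dots,f_m$. All other distances are $2$. The initial configuration is $B=\{c_1,\dots,c_m,f_1,\dots,f_m\}$.

The requests come in rounds. At the start of a round the WFA is at $B$, and the work function equals $W+d_1(B,\cdot)$ for some number $W$. The round consists of stages $j=m,\dots,2m-1$, followed by a reset.

\subparagraph*{Stage $j$.}
The WFA begins with servers at $c_1,\dots,c_j$ and at $2m-j$ outer points. We keep requesting the point among $c_1,\dots,c_{j+1}$ that it does not cover, until it uses an outer server. This must happen, because the optimal $d_1$-cost stays bounded.

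Let the stage have $N$ requests, the last of which is $r_t$. Let $X'$ be the configuration chosen for $r_t$, and let $X''$ be one obtained by moving a core server instead. The rule of the WFA gives $w_t(X')+2\le w_t(X'')+1$. As $X'$ has $j+1$ core servers, monotonicity of the work function gives
\[
 w_t(X')\ge W+2(j+1-m).
\]
To bound $w_t(X'')$, start the round at $B$ and move the $j-m$ outer servers absent from $X''$ to $c_{m+1},\dots,c_j$. The earlier stages are then served for free. In stage $j$, always evict the core point whose next request is furthest in the future. This makes at most $\lceil N/j\rceil$ unit moves, and one more reaches $X''$. Hence
\[
 w_t(X'')\le W+2(j-m)+\lceil N/j\rceil+1 .
\]
The three inequalities yield $\lceil N/j\rceil\ge2$. So the WFA pays more than $j$ in this stage.

\subparagraph*{Reset.}
We request the points of $B$ cyclically. This leaves the work function at $B$ unchanged. A schedule that avoids $B$ pays at least $1$ per cycle. So after enough cycles, an optimal schedule for any final configuration passes through $B$, and the work function again has the form $W'+d_1(B,\cdot)$. By its competitiveness for distance, the WFA also reaches $B$.

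\medskip
The WFA pays at least $m^2$ per round. In the time model, an offline solution moves to $\{c_1,\dots,c_{2m}\}$ for the stages and back to $B$ for the reset, and pays $4$. The ratio is at least $m^2/4=k^2/16$.
\end{proof}

\appendix

\section{The Algorithm Is Well Defined}
\label{app:defined}

\begin{lemma}\label{lem:cover}
Let $v$ be a non-root cluster of level $i$. At all times, every net point of $v$ other than the current request is within $a_i/3$ of a server of $v$. In particular, guards can be appointed whenever the algorithm requires them.
\end{lemma}

\begin{proof}
We use induction over the execution. First suppose that $Q_v$ does not contain the current request, which includes all moments between requests. Then (a) holds throughout the subtree of $v$, and we use induction on the level. An exposed net point has its guard. Any other net point is within $a_i/4$ of a request of $R_v$. That request is within $a_{i-1}$ of a net point of a child, which is within $a_{i-1}/3$ of a server of the child. The total is $a_i/4+4a_{i-1}/3\le a_i/3$.

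Now suppose that the current request has been added to $Q_v$. The claim held just before this, or $v$ was just created. From then until the final relocation, no server moves, the set of servers of $v$ is unchanged, and no other net point is added to $v$. So the claim persists.

At a restart or a merge, the net points that need guards differ from the current request. They are more than $a_i$ apart, so the servers supplied by the claim just before the operation are distinct. Repairs and relocations remove only free servers, so they preserve (a). The relocation also supplies the one missing guard, at the leaf of the request.
\end{proof}

Property (c) holds because a server enters a cluster only by being relocated to a request of that cluster, or through a merge.

For (b), raising increases a weight only at the top cluster of $S$, which is not hungry. It decreases a weight only at an inactive child of an active cluster, and such a child is not sated. In a relocation or a handover, every cluster that gains a server is hungry and every cluster that loses one is sated. So (b) is preserved, except that a merge can violate its lower bound until the repair ends.

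Finally we check termination. The weight of the top active cluster grows exponentially, unless that cluster is the root. So a repair takes finite auxiliary time. In a fetch, the top active cluster is only ever replaced by an ancestor, and each non-root top cluster becomes hungry in finite time. If the root is active for long enough, it restarts and all $k$ servers become free. The active set only grows between restarts and handovers, and each phase needs a fixed positive amount of auxiliary time. Hence there are finitely many events.

\section{Proof of Lemma~\ref{lem:cost}}
\label{app:cost}

\subsection{The Cost of One Relocation}

This is the only place where the online algorithm uses parallel motion.

\begin{lemma}\label{lem:shift}
Suppose that a fetch relocates server $f$ to $r$. Let $i$ be the level of the lowest common ancestor $v$ of the holder of $f$ and the leaf of $r$. Then the step costs at most $4a_i$.
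\end{lemma}

\begin{proof}
If $v$ is the root, move $f$ directly. Otherwise, by (c), $f$ is at an earlier request $q_0\in Q_v$. As $Q_v$ is connected, it contains distinct requests $q_0,q_1,\dots,q_m=r$ with consecutive distances at most $a_i$.

Each $q_j$ with $j<m$ is within $a_i$ of a net point other than $r$. By Lemma~\ref{lem:cover}, it is within $4a_i/3$ of a server. This gives a sequence of servers that starts with $f$, has consecutive distances at most $4a_i$, and ends within $4a_i$ of $r$. Shortcut it so that no server repeats. Simultaneously move each server in the sequence to the position of the next one, and the last one to $r$. The resulting configuration is the old one with $f$ relocated to $r$. We rename the servers accordingly.
\end{proof}

\subsection{Counting the Relocations}

For each level $i$, define the following totals over the entire execution.
\begin{itemize}
\item $F_i$ is the integral, over auxiliary time, of the sum of $x_v$ over the active clusters $v$ of level $i$.
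\item $I_i$ is the number of relocations in which a cluster of level $i$ gains a server.
\item $G_i$ is the number of servers absorbed from $u_2,\dots,u_m$ in merges of clusters of level $i$.
\item $D_i$ is the sum of $x_v$ over all restarts of clusters $v$ of level $i$.
\item $K_i=\sum_{j>i}(D_j+G_j)$.
\end{itemize}
Thus $F_L=kH$ and $I_L=G_L=0$. Apart from merges at level $i$, a cluster of level $i$ disappears only when a proper ancestor is restarted or absorbed. The total number of servers in such clusters, at the moments they disappear, is at most $K_i$. By Lemma~\ref{lem:shift},
\begin{equation}\label{eq:alg}
 \ALG\le4\sum_{i<L}a_{i+1}I_i .
\end{equation}

\begin{lemma}\label{lem:accounts}
The following inequalities hold.
\begin{align}
 G_i&\le2\Lambda I_i &&(0\le i\le L),\label{eq:G}\\
 D_i&\le F_i/\theta_i+I_i+G_i &&(1\le i\le L),\label{eq:D}\\
 I_i&\le F_{i+1}/a_i+2\delta G_i+K_i+k &&(0\le i<L),\label{eq:I}\\
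 F_i&\le F_{i+1}+a_i(8\delta G_i+K_i+k) &&(0\le i<L).\label{eq:F}
\end{align}
\end{lemma}

\begin{proof}
All sums over $v$ below range over the clusters of level $i$. For a merge, write $x_j$ and $z_j$ for the counts and weights of $u_1,\dots,u_m$. Put
\[
 X=\sum_jx_j,\qquad Z=\sum_jz_j,\qquad X'=X-x_1,\qquad Z'=Z-z_1 .
\]
Every $x_j$ is at least $1$ by Lemma~\ref{lem:cover}, so (b) gives $Z'\le2X'$. The new weight is $\min\{Z-\delta Z',X+1\}$.

\subparagraph*{Proof of \eqref{eq:G}.}
Assume $i<L$, and consider $\sum_vx_v\ln(ek/x_v)$, with $0\ln(ek/0)=0$. It starts at zero and stays nonnegative. The function $x\ln(ek/x)$ is increasing and concave on $[0,k]$. So the sum increases only when a cluster gains a server in a relocation, and then by at most $1+\ln k\le\Lambda$. A merge decreases it by $\sum_jx_j\ln(X/x_j)\ge X'\ln2$, because $x_j\le X/2$ for $j\ge2$. Hence $G_i\ln2\le\Lambda I_i$.

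\subparagraph*{Proof of \eqref{eq:D}.}
Consider a phase that ends in a restart. The final count of the cluster is at most its count at any earlier moment of the phase, plus the servers gained in the phase by relocations and merges. The cluster was active for exactly $\theta_i$ units of auxiliary time in this phase. Average over these moments, and sum over the phases.

\subparagraph*{Proof of \eqref{eq:I}.}
Let $O_i$ be the number of times that a cluster of level $i$ loses a server in a relocation or a handover. Conservation of servers gives $I_i\le O_i+K_i+k$.

To bound $O_i$, consider $\sum_v\max\{x_v-z_v,0\}$, which starts at zero. Each loss decreases it by $1$, because the cluster is sated. A gain leaves it unchanged, because the cluster is hungry. Creating or deleting a cluster does not increase it, and a merge increases it by at most $\delta Z'\le2\delta X'$. During raising, the term of $v$ increases only if $p(v)$ is active and $z_v\le x_v$, and then at rate at most $x_v/a_i$. These increases total at most $F_{i+1}/a_i$. Hence $O_i\le F_{i+1}/a_i+2\delta G_i$.

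\subparagraph*{Proof of \eqref{eq:F}.}
Let $\xi(x,z)=x\ln z-\ln x!$, and consider $\Xi=\sum_v\xi(x_v,z_v)$. Put $f(x)=x\ln x-\ln x!$, so that $f(0)=f(1)=0$. For $x\ge1$, the increments $f(x+1)-f(x)=x\ln(1+1/x)$ are increasing and lie in $[0,1]$. Consequently both $f(x)$ and $f(x+1)$ are superadditive on the nonnegative integers. Moreover,
\begin{equation}\label{eq:xi}
 \xi(x,z)\le\xi(x,x+1)=f(x+1)\le x\qquad\text{for }0<z\le x+1 .
\end{equation}

By Eqn.~\eqref{eq:raise}, raising changes $a_i\Xi$ at rate $\sum_vx_v(\ind[v\in S]-\ind[p(v)\in S])$. Its total contribution to $\Xi$ is thus at least $(F_i-F_{i+1})/a_i$.

A new cluster contributes $0$. A gain at $z=x+1$ leaves $\xi$ unchanged, and a loss at $z\le x-1$ increases it by $\ln(x/z)>0$. By \eqref{eq:xi}, disappearing clusters decrease $\Xi$ by at most $K_i$ in total, and the final value of $\Xi$ is at most $k$. It remains to show that a merge decreases $\Xi$ by at most $8\delta X'$.

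If the new weight is $X+1$, there is no decrease, by \eqref{eq:xi} and the superadditivity of $f(x+1)$. Otherwise the new weight is $Z-\delta Z'$. Concavity of the logarithm and superadditivity of $f$ give
\[
 \xi(X,Z)=X\ln\frac ZX+f(X)\ge\sum_j\Big(x_j\ln\frac{z_j}{x_j}+f(x_j)\Big)=\sum_j\xi(x_j,z_j).
\]
So the decrease is at most $-X\ln(1-\delta Z'/Z)\le2\delta XZ'/Z$. We claim that $XZ'/Z\le4X'$. If $X\le4X'$, this follows from $Z'\le Z$. If $X>4X'$, then $X\ge5$ and $Z\ge x_1-1>3X/4-1\ge X/2$, so it follows from $Z'\le2X'$.
\end{proof}

\subsection{Completing the Proof}

Let $B=k(H+a_L)$. We prove by downward induction on $i$ that
\[
 F_i\le\Big(1+\frac{L-i}{\Lambda}\Big)B\le2B,\qquad I_i\le\frac{5B}{a_i}.
\]
Both hold for $i=L$. Suppose that they hold at all levels $j>i$. By \eqref{eq:G} and \eqref{eq:D},
\[
 D_j+G_j\le\frac{F_j}{\theta_j}+(1+4\Lambda)I_j\le\frac B{a_{j-1}}\Big(\frac2M+\frac{25\Lambda}P\Big).
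\]
Sum over $j>i$ and use $k\le B/a_L\le B/(Pa_i)$. This gives
\[
 K_i+k\le\frac B{a_i}\Big(\frac4M+\frac{51\Lambda}P\Big)\le\frac B{2\Lambda a_i}.
\]
By \eqref{eq:G} we have $2\delta G_i\le I_i/2$. So \eqref{eq:I} yields
\[
 I_i\le2\Big(\frac{2B}{a_i}+\frac B{2a_i}\Big)=\frac{5B}{a_i}.
\]
Then $G_i\le10\Lambda B/a_i$, and \eqref{eq:F} yields
\[
 F_i\le F_{i+1}+80\delta\Lambda B+\frac B{2\Lambda}=F_{i+1}+\frac B\Lambda .
\]
This completes the induction. Substituting into \eqref{eq:alg}, we obtain $\ALG\le20PLB\le20P\Lambda k(H+a_L)$, as claimed in Lemma~\ref{lem:cost}. \qed

\end{document}
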